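\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IR}{\mathbb R}
\newcommand{\IQ}{\mathbb Q}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\TR}{T_{\IR}}
\newcommand{\rR}{r_{\IR}}
\newcommand{\modi}{{\rm (mod~1)}}
\DeclareMathOperator{\Rot}{Rot}

\begin{document}

\title{Rotation set of sun-like maps:\\ a short proof, with no exceptional set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ruette proved that the rotation set of a degree 1 map on a sun graph, and more
generally of a sun-like map, is a finite union of compact intervals, and that its
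rational elements, with finitely many possible exceptions, are realised by periodic
points. Her proof rests on a countable Markov diagram.

We give a short proof that uses only coverings between initial segments of the
branches. It also shows that there are no exceptions, as Ruette conjectured.
\end{abstract}

\section{Introduction}

Alsed\`a and Ruette \cite{AR} extended the rotation theory of degree 1 circle maps
(see \cite{ALM}) to lifted graphs. Such a space $T$ is a copy of $\IR$ to which finite
graphs are attached periodically. They showed that the points of $\TR$, the smallest
closed invariant set containing $\IR$, have a compact interval of rotation numbers,
and that periodic \modi\ points realise all the rationals in it. Orbits that avoid
$\TR$ can contribute further rotation numbers.

Ruette studied these orbits for sun-like maps, for which what lies outside $\TR$
consists of disjoint arcs, called branches. With one branch modulo~1, she proved in
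\cite{Rsigma} that the whole rotation set is a finite union of compact intervals and
that periodic \modi\ points realise all its rational elements. With several branches
she obtained the same conclusion, except for a finite set $E$ of rationals
\cite[Theorem~7.2]{Rsun}, and conjectured that $E$ is empty. Her proof, the only one
we know of, builds a partition of the branches and then a countable graph in the
style of Hofbauer \cite{Hof}, whose vertices are equivalence classes of words. It goes
on to analyse the components and the infinite paths of this graph.

Here we prove that theorem with $E=\emptyset$ (Theorem~\ref{theo:main}), without the
partition or the graph. The argument is as follows. The ways in which an initial
segment of a branch covers its own translates form a semigroup, which yields an
interval of rotation numbers. An orbit that stays in the branches moves at constant
speed, except at certain times that we call corners. Near each corner it passes both
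below and above a point of a fixed finite set. Because of this, its displacement
between two corners is matched, up to a bounded error, by an element of one of finitely
many semigroups. This single fact gives both the shape of the rotation set and the
periodic points.

Several ingredients are borrowed. From \cite{Rsigma,Rsun} come the reduction to orbits
that stay in the branches, the observation that initial segments cover initial
segments, and the use of compactness to separate points sent to different branches.
Section~\ref{sec:covering} is a simple form of the positive covering of \cite{AR},
together with the usual concatenation of loops (see \cite{AR,Zie} and
\cite[Lemma~6.5]{Rsun}). All that we need of this is proved below. The only result we
quote is Theorem~\ref{theo:AR}, from \cite{AR}. It is also quoted in \cite{Rsun}, and
it says nothing about orbits that avoid $\TR$.

Section~\ref{sec:def} fixes the notation and Section~\ref{sec:covering} attaches an
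interval to each initial segment. Corners are studied in Section~\ref{sec:corners} and
used to find periodic points in Section~\ref{sec:rational}. The main theorem is in
Section~\ref{sec:main}.

\section{Definitions and first properties}\label{sec:def}

\subsection{Lifted graphs and rotation numbers}

A \emph{lifted graph} is a connected metric space $T$ that contains a copy of $\IR$ and
carries a homeomorphism $x\mapsto x+1$ extending the unit translation of $\IR$. It is
required that each component of $T\setminus\IR$ has as its closure a finite graph
attached to $\IR$ at one point, and that only finitely many of them are attached to
$[0,1]$. Collapsing each of these graphs to its point of attachment defines a
continuous retraction $\rR\colon T\to\IR$, with $\rR(x+1)=\rR(x)+1$.

A continuous map $F\colon T\to T$ has \emph{degree $1$} if it commutes with
$x\mapsto x+1$. The \emph{rotation number} of $x$ is
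$\rho_F(x):=\lim_{n\to\infty}\rR(F^n(x))/n$, provided the limit exists. It does not change
when $x$ is replaced by $x+1$ or by $F(x)$. We write $\Rot_A(F)$ for the set of
rotation numbers of points of $A\subset T$, and $\Rot(F):=\Rot_T(F)$. If $F^n(x)=x+m$
with $n\ge1$ and $m\in\IZ$, then $x$ is called \emph{periodic} \modi, and
$\rho_F(x)=m/n$.

The function $\rR\circ F-\rR$ is continuous and invariant by translation, and
$\rR^{-1}([0,1])$ is compact. Hence there is a constant $D$ such that
\begin{equation}\label{eq:D}
|\rR(F(x))-\rR(x)|\le D\quad\text{for all }x\in T.
\end{equation}
In particular $\Rot(F)\subset[-D,D]$.

The set $\TR:=\overline{\bigcup_{n\ge0}F^n(\IR)}$ satisfies $F(\TR)\subset\TR$ and
$\TR+1=\TR$. The following is \cite[Theorems 3.1, 5.7 and 5.18]{AR}.

\begin{theorem}\label{theo:AR}
For every continuous map $F$ of degree $1$ on a lifted graph, $\Rot_{\TR}(F)$ is a
nonempty compact interval, and each rational number in it is the rotation number of a
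periodic \modi\ point.
\end{theorem}

\subsection{Sun-like maps}

\begin{definition}
A continuous map $F\colon T\to T$ of degree $1$ is \emph{sun-like} if the closures of
the components of $T\setminus\TR$ are pairwise disjoint arcs, finitely many modulo~1,
each of which meets $\TR$ exactly at one of its endpoints. These arcs are the
\emph{branches}.
\end{definition}

This is the class $\mathcal S_1(T)$ of \cite{Rsun}. It contains all degree 1 maps on the
universal covering of a \emph{sun graph}, that is, of a circle with finitely many
disjoint segments attached by an endpoint.

From now on $F$ is sun-like. The map $\rR$ is constant on each branch. Let $N$ be the
number of branches on which its value is in $[0,1)$, and let $X$ be their union. We
assume $N\ge1$, since otherwise Theorem~\ref{theo:AR} leaves nothing to prove. A set on
which $\rR$ is bounded meets only finitely many branches. Hence the union $X+\IZ$ of all
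branches is closed, and $B\setminus\TR$ is open in $T$ for each branch $B$.

We order each branch $B$ so that $\min B$ is its point in $\TR$. For points of $T$,
\emph{the notation $x\le y$ always includes the condition that $x$ and $y$ lie in the
same branch}.

The set $X^\infty:=\{x\in X\mid F^n(x)\in X+\IZ\text{ for all }n\ge0\}$ is compact. Since
$T=\TR\cup(X+\IZ)$, every point outside $X^\infty+\IZ$ has an iterate in $\TR$. Therefore
\begin{equation}\label{eq:split}
\Rot(F)=\Rot_{\TR}(F)\cup\Rot_{X^\infty}(F).
\end{equation}

\section{Covering of initial segments}\label{sec:covering}

\begin{definition}
The \emph{initial segment} of a point $u$ in a branch $B$ is $J_u:=[\min B,u]$. For
$u,v\in X+\IZ$, we set
\[
L(u,v):=\{(n,m)\in\IZ^2\mid n\ge1\text{ and }F^n(J_u)\supset J_v+m\}.
\]
\end{definition}

\begin{lemma}\label{lem:cover}
Let $u,v,w\in X+\IZ$, $n\ge1$ and $m\in\IZ$.
\begin{enumerate}
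\item If $F^n(x)\ge v+m$ for some $x\le u$, then $(n,m)\in L(u,v)$.
\item $L(u,v)+L(v,w)\subset L(u,w)$.
\item If $(n,m)\in L(u,u)$, then $F^n(y)=y+m$ for some point $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $G:=F^n-m$, so that $G(\TR)\subset\TR$.

(i) Let $B$ be the branch containing $v$. The connected set $G(J_u)$ contains $G(x)\in B$
and a point of $\TR$. For $y<G(x)$, the set $(y,\max B]$ is open in $T$, contains $G(x)$
and misses $\TR$. So its only boundary point $y$ belongs to $G(J_u)$. Hence
$G(J_u)\supset J_{G(x)}\supset J_v$.

(ii) Compose the two inclusions, using that $F$ has degree $1$.

(iii) Let $B$ be the branch containing $u$. The set $A:=\{y\in B\mid G(y)\ge y\}$ is
compact. It is nonempty because $u\in G(J_u)$. Let $y:=\min A$ and suppose that $G(y)>y$.
Then $G(y)\notin\TR$, so $y\ne\min B$. As $B\setminus\TR$ is open, the points slightly
below $y$ belong to $A$ by continuity, a contradiction. Thus $G(y)=y$.
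\end{proof}

\begin{proposition}\label{prop:interval}
For $z\in X$, let $Q_z:=\{m/n\mid(n,m)\in L(z,z)\}$.
\begin{enumerate}
\item Every rational lying between two elements of $Q_z$ belongs to $Q_z$.
\item The closure $\overline{Q_z}$ is either empty or a compact interval, and it is
contained in $\Rot(F)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $(n,m),(n',m')\in L(z,z)$ and $m/n<p/q<m'/n'$, with $q\ge1$. The pair
\[
(qm'-pn')\,(n,m)+(pn-qm)\,(n',m')=(nm'-n'm)\,(q,p)
\]
is a combination with positive integer coefficients. It belongs to $L(z,z)$ by
Lemma~\ref{lem:cover}(ii), so $p/q\in Q_z$.

(ii) By (i) and the boundedness of $\Rot(F)$, it is enough to prove the inclusion. Let
$(n_j,m_j)_{j\ge1}$ be a sequence in $L(z,z)$ with $m_j/n_j\to r\in\IR$. After repeating the
$j$th term $jn_{j+1}$ times, we may assume that $n_j=o(j)$. Put $S_j:=n_1+\dots+n_j$ and
$M_j:=m_1+\dots+m_j$. Then $M_j/S_j\to r$ and $n_{j+1}=o(S_j)$. The compact sets
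\[
K_j:=\{y\in J_z\mid F^{S_i}(y)\in J_z+M_i\text{ for }1\le i\le j\}
\]
decrease, and $F^{S_j}(K_j)=J_z+M_j$ by induction. So they have a common point $y$. By
\eqref{eq:D}, $|\rR(F^t(y))-M_j|\le1+Dn_{j+1}$ for $S_j\le t<S_{j+1}$. Hence $\rho_F(y)=r$.
\end{proof}

\section{Corners of an orbit}\label{sec:corners}

We first choose the finitely many points $z$ to which Proposition~\ref{prop:interval}
will be applied.

\begin{lemma}\label{lem:Z}
There is a finite set $Z\subset X$ with the following property. If $x\le y$ are points of
$X$ whose images lie in two different branches, then $x\le z\le y$ for some $z\in Z$.
\end{lemma}

\begin{proof}
Identify a branch $B\subset X$ with $[0,1]$. As $B'$ runs over all branches, the sets
$B\cap F^{-1}(B')$ are compact and disjoint, and only finitely many are nonempty. So
their mutual distances are at least some $\delta>0$. Take a finite subset of $B$ that
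meets every closed subinterval of length $\delta$, and let $Z$ be the union of these $N$
finite sets.
\end{proof}

We fix such a set $Z$ and put $d:=N!$. Given $x\in X^\infty$, we write
\[
F^n(x)=x_n+k_n,\qquad x_n\in X^\infty,\quad k_n\in\IZ.
\]
Then $k_0=0$ and $|k_{n+1}-k_n|\le D+1$. If $\rho_F(x)$ exists, it equals $\lim k_n/n$.
Moreover,
\begin{equation}\label{eq:cocycle}
F^{t-s}(x_s)=x_t+(k_t-k_s)\quad\text{for }s\le t.
\end{equation}

\begin{definition}
A \emph{corner} of $x$ is a multiple $t\ge2d$ of $d$ such that
$k_{t+d}-k_t\ne k_t-k_{t-d}$.
\end{definition}

Thus the restriction of $(k_n)$ to the multiples of $d$ is affine between two consecutive
corners. It is eventually affine if there are only finitely many corners.

\begin{lemma}\label{lem:corner}
For each corner $t$ of $x$, there are $z_t\in Z$ and integers $a_t,b_t\in[t-2d,t+d]$ such
that $x_{a_t}\le z_t\le x_{b_t}$.
\end{lemma}

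\begin{proof}
Suppose not. Let $a,b\in[t-2d,t+d]$ be such that $x_a$ and $x_b$ lie in the same branch.
By Lemma~\ref{lem:Z}, $F(x_a)$ and $F(x_b)$ lie in the same branch too. This means that
$x_{a+1}$ and $x_{b+1}$ lie in the same branch and that $k_{a+1}-k_a=k_{b+1}-k_b$.

Two of the $N+1$ points $x_{t-2d},\dots,x_{t-2d+N}$ share a branch, say $x_a$ and
$x_{a+c}$. Here $a\le t-d$ and $1\le c\le N$, so $c$ divides $d$. By induction, the
sequence $(k_{n+1}-k_n)_{a\le n\le t+d}$ has period $c$. Its sums over $t-d\le n<t$ and over
$t\le n<t+d$ are therefore equal, and $t$ is not a corner.
\end{proof}

The next proposition is the heart of the proof.

\begin{proposition}\label{prop:key}
Suppose that $x\in X^\infty$ has infinitely many corners. Then there are $z\in Z$, a corner
$t_0$ and a constant $C$ such that, for all corners $s\ge t_0$ and $t>s+3d$, some
$(n,m)\in L(z,z)$ satisfies
\[
|n-(t-s)|\le C\quad\text{and}\quad|m-(k_t-k_s)|\le C.
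\]
\end{proposition}

\begin{proof}
Let $s,t$ be corners with $t>s+3d$. Then $b_t>a_s$, $x_{a_s}\le z_s$ and $x_{b_t}\ge z_t$.
By \eqref{eq:cocycle} and Lemma~\ref{lem:cover}(i),
\begin{equation}\label{eq:link}
(b_t-a_s,\;k_{b_t}-k_{a_s})\in L(z_s,z_t).
\end{equation}
This pair differs from $(t-s,k_t-k_s)$ by at most $4d(D+1)$ in each coordinate.

Let $Z'\subset Z$ be the set of values that $z_t$ takes infinitely often. Choose $z\in Z'$,
and a corner $t_0$ such that $z_t\in Z'$ for all corners $t\ge t_0$. By \eqref{eq:link},
$L(u,v)\ne\emptyset$ for all $u,v\in Z'$. Fix one element in each of these finitely many
sets. For $s\ge t_0$, add to the pair \eqref{eq:link} the fixed elements of $L(z,z_s)$ and
$L(z_t,z)$. By Lemma~\ref{lem:cover}(ii) the sum belongs to $L(z,z)$, and the error remains
bounded.
\end{proof}

\section{Rational rotation numbers}\label{sec:rational}

In this section, $x\in X^\infty$ has a rational rotation number $r=p/q$, with $q\ge1$. The
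sequence $h_n:=k_n-nr$ has bounded increments, and $h_n=o(n)$. We first show that a
one-sided bound on its variations produces a periodic point. Bounds of this type are
familiar in ergodic optimisation (see \cite{Mor}).

\begin{lemma}\label{lem:onesided}
If the set $\{h_t-h_s\mid0\le s\le t\}$ is bounded below or bounded above, then some periodic
\modi\ point has rotation number $r$.
\end{lemma}

\begin{proof}
Choose $g=h$ or $g=-h$, and $C\ge0$, so that $g_t-g_s\ge-C$ whenever $s\le t$. For each
$\ell\ge1$ there is $s=s(\ell)$ with $g_{s+\ell}-g_s\le1$. Indeed, otherwise $g_{j\ell}\ge j$
for all $j$, whereas $g_n=o(n)$. For $0\le j\le\ell$ we get
\[
-C\le g_{s+j}-g_s\le g_{s+\ell}-g_s+C\le C+1,
\]
and so $|\rR(F^j(x_s))-jr|\le C+2$ by \eqref{eq:cocycle}. Let $y\in X^\infty$ be a limit point
of $(x_{s(\ell)})_{\ell\ge1}$. Then $|\rR(F^j(y))-jr|\le C+2$ for all $j\ge0$. Hence the orbit
of $y$ under $G:=F^q-p$ lies in finitely many branches. Its closure $K$ is a compact subset of
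these branches, and $G(K)\subset K$.

Let $Y$ be the finite set of the points $\min(K\cap B)$, where $B$ is a branch meeting $K$.
For each $u\in Y$ there is $u'\in Y$ with $G(u)\ge u'$, and then $(q,p)\in L(u,u')$ by
Lemma~\ref{lem:cover}(i). The map $u\mapsto u'$ of the finite set $Y$ has a periodic point $u$,
of period $j$ say. Then $(jq,jp)\in L(u,u)$ by Lemma~\ref{lem:cover}(ii), and
Lemma~\ref{lem:cover}(iii) gives the required point.
\end{proof}

\begin{proposition}\label{prop:rational}
Every rational number in $\Rot_{X^\infty}(F)$ is the rotation number of a periodic \modi\
point.
\end{proposition}

\begin{proof}
Let $x$, $r$ and $h$ be as above. If $x$ has finitely many corners, then $(h_{jd})_{j\ge0}$ is
eventually affine and is $o(j)$, so it is eventually constant. Hence $h$ is bounded and
Lemma~\ref{lem:onesided} applies.

Otherwise, take $z$, $t_0$ and $C$ from Proposition~\ref{prop:key}. If $r\in Q_z$, we conclude
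by Lemma~\ref{lem:cover}(iii). If $r\notin Q_z$, then by Proposition~\ref{prop:interval}(i) the
numbers $m-nr$, for $(n,m)\in L(z,z)$, all have the same sign. Suppose that they are positive;
in the other case, argue with $-h$. Proposition~\ref{prop:key} gives $h_t-h_s\ge-C(1+|r|)$ for
all corners $s\ge t_0$ and $t>s+3d$. As $h$ has bounded increments, there is $C'\ge0$ such that
\begin{equation}\label{eq:lower}
h_t-h_s\ge-C'
\end{equation}
for all corners $s,t$ with $t_0\le s\le t$.

Inequality \eqref{eq:lower} also holds when $s\le t$ are multiples of $d$ lying between two
consecutive corners $t'<t''$, with $t'\ge t_0$. Indeed, $h_t-h_s$ is then equal to
$\frac{t-s}{t''-t'}(h_{t''}-h_{t'})$. Any interval $[s,t]$ whose endpoints are multiples of $d$,
with $s\ge t_0$, splits into at most three intervals of these two kinds, so that
$h_t-h_s\ge-3C'$. Using the bounded increments once more, we see that $h_t-h_s$ is bounded below
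over all $0\le s\le t$. Lemma~\ref{lem:onesided} ends the proof.
\end{proof}

\section{The rotation set of a sun-like map}\label{sec:main}

\begin{theorem}\label{theo:main}
Let $F$ be a sun-like map of degree $1$ on a lifted graph. Then $\Rot(F)$ is nonempty, is
compact and has finitely many connected components. Every rational number in $\Rot(F)$ is the
rotation number of a periodic \modi\ point.
\end{theorem}

\begin{proof}
The set $R:=\Rot(F)\cap\frac1d\IZ$ is finite because $\Rot(F)$ is bounded. We claim that
\begin{equation}\label{eq:final}
\Rot(F)=\Rot_{\TR}(F)\cup R\cup\bigcup_{z\in Z}\overline{Q_z}.
\end{equation}
The right-hand side is contained in $\Rot(F)$ by Proposition~\ref{prop:interval}(ii). For the
converse, by \eqref{eq:split} it is enough to consider $r=\rho_F(x)$ with $x\in X^\infty$. If $x$
has finitely many corners, then $k_{(j+1)d}-k_{jd}$ is eventually a constant integer, equal to
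$dr$, so $r\in R$. Otherwise, apply Proposition~\ref{prop:key} with $s=t_0$ and let $t$ tend to
infinity along the corners. The ratios $m/n\in Q_z$ tend to $r$, so $r\in\overline{Q_z}$. This
proves \eqref{eq:final}.

By Theorem~\ref{theo:AR} and Proposition~\ref{prop:interval}(ii), the set \eqref{eq:final} is a
nonempty finite union of compact intervals, some of which may be points. The assertion on
rational numbers follows from \eqref{eq:split}, Theorem~\ref{theo:AR} and
Proposition~\ref{prop:rational}.
\end{proof}

\begin{remark}
Theorem~7.2 of \cite{Rsun} also bounds the cardinality of the exceptional set $E$, and places it
among the endpoints of certain intervals. Both assertions hold trivially for $E=\emptyset$, so
Theorem~\ref{theo:main} contains that theorem in full. Section~\ref{sec:rational} serves only to
remove the exceptions. Without it, \eqref{eq:final} already shows that they lie in the finite set
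formed by $R$ and the endpoints of the intervals $\overline{Q_z}$.
\end{remark}

The proof uses that the branches are arcs, through their linear order, and that they are disjoint,
through Lemma~\ref{lem:Z}. It does not address the conjecture, stated in \cite{Rsigma,Rsun}, that
the rotation set is closed on an arbitrary lifted graph.

\begin{thebibliography}{9}

\bibitem{ALM}
Ll.~Alsed\`a, J.~Llibre and M.~Misiurewicz.
\emph{Combinatorial dynamics and entropy in dimension one}.
Second edition, World Scientific, 2000.

\bibitem{AR}
Ll.~Alsed\`a and S.~Ruette.
Rotation sets for graph maps of degree 1.
\emph{Ann. Inst. Fourier} 58 (2008), 1233--1294.

\bibitem{Hof}
F.~Hofbauer.
On intrinsic ergodicity of piecewise monotonic transformations with positive entropy.
\emph{Israel J. Math.} 34 (1979), 213--237.

\bibitem{Mor}
I.~D.~Morris.
A sufficient condition for the subordination principle in ergodic optimization.
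\emph{Bull. London Math. Soc.} 39 (2007), 214--220.

\bibitem{Rsigma}
S.~Ruette.
Rotation set for maps of degree 1 on the graph sigma.
\emph{Israel J. Math.} 184 (2011), 275--299.

\bibitem{Rsun}
S.~Ruette.
Rotation set for maps of degree 1 on sun graphs.
arXiv:1901.01526, 2019.

\bibitem{Zie}
K.~Ziemian.
Rotation sets for subshifts of finite type.
\emph{Fund. Math.} 146 (1995), 189--201.

\end{thebibliography}

\end{document}
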